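\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\id}{\mathrm{id}}

\title[Critical thresholds without derivative estimates]{Critical thresholds in the 1D Euler-Alignment system without derivative estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo, Choi, Tadmor and Tan showed that the one-dimensional pressureless Euler equations with nonlocal alignment have a global classical solution exactly when $\pa_xu_0+\psi\star\rho_0\geq0$. We give a short, self-contained proof on the whole line. Leslie's first-order equation for the particle paths is solved in a norm that contains no derivatives. One linear equation for difference quotients then gives the differentiability of the flow, its invertibility and the threshold. No local well-posedness theory or continuation criterion is needed. The argument also yields the thresholds for attractive and repulsive forces.
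\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}\label{sec1}

The subject of this note is the pressureless Euler system
\begin{subequations}\label{main}
\begin{align}
&\pa_t\rho+\pa_x(\rho u)=0,\qquad x\in\R,\quad t>0,\label{main:a}\\
&\pa_tu+u\pa_xu=\int_\R\psi(x-y)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy-K'\star\rho,\label{main:b}
\end{align}
\end{subequations}
with initial data $(\rho_0,u_0)$. The integral is the hydrodynamic form of the Cucker--Smale alignment force \cite{CS}, and $K$ is an interaction potential. Throughout, the influence function satisfies
\[
\psi\in W^{1,\infty}(\R),\qquad 0\leq\psi\leq\psi_M,
\]
with a constant $\psi_M>0$. It need not be even. The density $\rho_0\geq0$ has unit mass, $\rho_0$ and $u_0'$ are bounded and uniformly continuous, and $\rho_0u_0\in L^1(\R)$.

A \emph{strip} is a set $\R\times[0,T]$, with $T$ finite and in the time interval under consideration. A \emph{classical solution} is a pair $\rho\in\mc$, $u\in\mc^1$ that solves \eqref{main}, with $\rho$, $\pa_xu$ and $\int\rho|u|\,dx$ bounded on strips. Equation \eqref{main:a} is read in the sense of distributions when $\rho$ is only continuous. A solution \emph{blows up} at $T_*<\infty$ if $\pa_xu$ is unbounded below on $\R\times[0,T_*)$. All thresholds are expressed through
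\[
d_0:=u_0'+\psi\star\rho_0 .
\]

The first case is $K\equiv0$, the \emph{Euler-Alignment} system. Tadmor and Tan \cite{TT} found sub- and supercritical regions for it, with a gap between them. The main theorem of Carrillo, Choi, Tadmor and Tan \cite[Theorem 1.1]{CCTT} closes the gap. We prove it in Section \ref{sec:EA}, in the following form.

\begin{theorem}\label{thm:EA}
The Euler-Alignment system has a unique maximal classical solution, defined on an interval $[0,T_*)$.
\begin{itemize}
\item {[Subcritical region]}. If $d_0\geq0$ on $\R$, then $T_*=\infty$.
\item {[Supercritical region]}. If $d_0(x)<0$ at some $x$, then the solution blows up at $T_*\leq1/|d_0(x)|$.
\end{itemize}
If $u_0$ is bounded, or if $\psi$ and $u_0'$ have limits at $\pm\infty$, then moreover
\begin{equation}\label{class}
(\rho,u)\in\mc([0,T_*);L^\infty(\R))\times\mc([0,T_*);\dot W^{1,\infty}(\R)).
\end{equation}
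\end{theorem}

Appendix \ref{sec:app} shows that smoother data give smoother solutions. In particular, \eqref{main:a} holds pointwise when $\rho_0,u_0'\in\mc^1$.

\begin{remark}\rm
The statement in \cite{CCTT} leaves the class of data implicit. We assume $\rho_0u_0\in L^1$ so that the alignment integral is defined for every bounded $\psi$. Some condition at infinity is needed for \eqref{class}. Indeed, take $\psi\equiv0$, $u_0=2x-\cos x$, $x_n=\frac\pi2+2\pi n$ and $t_n=\pi/(2x_n)\to0$. Then $\pa_xu(x_n+\pi,t_n)=3/(1+3t_n)$, whereas $u_0'(x_n+\pi)=1$. The limits in the theorem exist in the setting of \cite[Appendix A]{CCTT}, where $\psi\in L^1+\mathrm{const}$ and $u_0'\in H^s$, if $s\geq1$.
\end{remark}

Two routes to Theorem \ref{thm:EA} are known. The original one derives a Riccati equation for $\pa_xu+\psi\star\rho$ along characteristics. This is an a priori bound, and it has to be combined with local existence and with a continuation criterion based on commutator estimates; see \cite[Appendix A]{CCTT} and \cite{LS}.

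The shorter route is Lagrangian, and the closest earlier work is that of Leslie \cite{Le}. The first-order equation \eqref{flow}, the formula \eqref{jac} and the two-particle identity \eqref{two} below are all his; see \cite{HKPZ} for the first-order reduction of the particle model. In \cite{Le} and in Lear, Leslie, Shvydkoy and Tadmor \cite{LLST}, the kernel is smooth and the density has compact support. The flow is first constructed from the second-order Lagrangian system in $\mc^k$, where its derivatives must be estimated, and the threshold is found afterwards. Leslie and Peszek \cite{LP} apply Picard's theorem directly to a first-order equation of this type, for topological interactions. Carrillo, Choi and Tadmor \cite{CCT} solve the second-order system in $L^\infty(\rho_0)$ and pass to weak Eulerian solutions by disintegration.

Our simplification is to dispense with the $\mc^k$ theory of the flow. We solve the first-order equation among continuous functions, where it is globally Lipschitz. Differentiability then comes out of the same computation as the threshold. The devices are classical: a mean-field fixed point in the manner of Dobrushin \cite{Do}, and the difference-quotient proof that ODE flows are differentiable. We do not claim a new mechanism for the threshold. Compared with \cite{CCTT}, the whole Sobolev theory is saved. Compared with the Lagrangian proofs, the saving is more modest and consists of this one step. Without that step, Lipschitz kernels, densities of unbounded support and unbounded velocities are all covered at once.

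\medskip
The same proof gives the two threshold theorems of \cite{CCTT} for $K\not\equiv0$, as shown in Section \ref{sec:pot}. In both, there is again a unique maximal classical solution.

\begin{theorem}\label{thm:EPA}
Let $K(x)=\frac k2|x|$.
\begin{enumerate}
\item Attraction, $k>0$. Every solution blows up in finite time.
\item Repulsion, $k<0$. Put $\sigma_-=-\sqrt{-2k\rho_0}$. Let $\sigma_+=0$ where $\rho_0=0$, and elsewhere let $\sigma_+$ be the negative root of
\begin{equation}\label{sigma}
1+\frac{k\rho_0}{\psi_M^2}\,(e^{y}-1-y)=0,\qquad y=\frac{\psi_M\sigma_+}{k\rho_0}.
\end{equation}
\begin{itemize}
\item {[Subcritical region]}. If $d_0>\sigma_+$ on $\R$, the solution is global.
\item {[Supercritical region]}. If $d_0<\sigma_-$ somewhere, it blows up in finite time.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gen}
Let $K\in\mc^2(\R)$, with $B:=\|K''\|_{L^\infty}<\infty$ and $(|K'|\star\rho_0)\rho_0\in L^1(\R)$.
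\begin{enumerate}
\item Attraction, $K''\geq0$. If $d_0<0$ somewhere, the solution blows up in finite time.
\item Repulsion, $K''\leq0$.
\begin{itemize}
\item {[Subcritical region]}. If $d_0\geq0$ on $\R$, the solution is global.
\item {[Supercritical region]}. If $d_0<-\sqrt B$ somewhere, it blows up in finite time.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The signs in Theorem \ref{thm:gen} refer to the force $-K'\star\rho$; Section 3.2 of \cite{CCTT} is written with $+K'\star\rho$. That section asks only that $K''$ be bounded, while we also take it continuous. The results of \cite{CCTT} on pressure and on $H^s$ regularity are not treated here.
\end{remark}

\section{The Euler-Alignment system}\label{sec:EA}

Let $X(a,t)$ be the position of the particle that starts from $a$, and let a dot denote $\pa_t$. We \emph{define} $X$ by
\begin{equation}\label{flow}
\dot X(a,t)=u_0(a)-\int_\R\bigg(\int_{a-b}^{X(a,t)-X(b,t)}\psi(z)\,dz\bigg)\rho_0(b)\,db,\qquad X(a,0)=a.
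\end{equation}
Put $\omega=1+|u_0|$, so that $\omega\rho_0\in L^1$. If $\dot X$ is continuous and $|\dot X|\leq C\omega$ on strips, we may differentiate in $t$ under the integral sign. For such $X$, equation \eqref{flow} is therefore equivalent to
\begin{equation}\label{newton}
\ddot X(a,t)=\int_\R\psi\big(X(a,t)-X(b,t)\big)\big(\dot X(b,t)-\dot X(a,t)\big)\rho_0(b)\,db,
\end{equation}
with $X(a,0)=a$ and $\dot X(a,0)=u_0(a)$. This is \eqref{main:b} along particle paths.

The only existence result we quote is Picard's theorem \cite[Theorem 7.3]{Br}: if $F$ is a globally Lipschitz map of a Banach space $E$ into itself, then $\dot\xi=F(\xi)$, $\xi(0)=0$, has a solution $\xi\in\mc^1([0,\infty);E)$, unique on every interval $[0,T]$. Let $E$ be the space of continuous functions on $\R$ with $\|\xi\|:=\sup|\xi|/\omega<\infty$.

\begin{lemma}\label{lem:flow}
Equation \eqref{flow} has a unique solution with $X-\id\in\mc^1([0,\infty);E)$.
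\end{lemma}

\begin{proof}
Write $X=\id+\xi$ and call the right side $F(\xi)(a)$. It is continuous in $a$ by dominated convergence. We have $F(0)=u_0\in E$ and
\[
|F(\xi)(a)-F(\zeta)(a)|\leq\psi_M\|\xi-\zeta\|\int_\R\big(\omega(a)+\omega(b)\big)\rho_0(b)\,db\leq C\|\xi-\zeta\|\,\omega(a).
\]
So $F:E\to E$ is globally Lipschitz.
\end{proof}

With this $X$, define the continuous functions
\[
g(x,t)=\int_\R\psi\big(x-X(b,t)\big)\rho_0(b)\,db,\qquad h(a,t)=g(X(a,t),t),\qquad H(a,t)=\int_0^th(a,s)\,ds.
\]
They satisfy $0\leq g,h\leq\psi_M$.

\begin{proposition}\label{prop:jac}
The derivative $J=\pa_aX$ exists, $\pa_a\dot X=\dot J=d_0-hJ$, and
\begin{equation}\label{jac}
J(a,t)=e^{-H(a,t)}\bigg(1+d_0(a)\int_0^te^{H(a,s)}\,ds\bigg).
\end{equation}
In particular, $J$ and $\dot J$ are continuous, and bounded on strips.
\end{proposition}

\begin{proof}
Subtracting \eqref{flow} at two labels $a\neq a'$ gives
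\begin{equation}\label{two}
\dot X(a',t)-\dot X(a,t)=\int_a^{a'}d_0(x)\,dx-\int_{X(a,t)}^{X(a',t)}g(x,t)\,dx.
\end{equation}
Hence $Q(t)=\big(X(a',t)-X(a,t)\big)/(a'-a)$ solves
\[
\dot Q=\bar d_0-\bar gQ,\qquad Q(0)=1.
\]
Here $\bar d_0$ is the mean of $d_0$ between $a$ and $a'$, and $\bar g(t)=\int_0^1g\big((1-\theta)X(a,t)+\theta X(a',t),t\big)\,d\theta$. Thus $Q$ is given by \eqref{jac} with $\bar d_0,\bar g$ in place of $d_0,h$. As $a'\to a$, we have $\bar d_0\to d_0(a)$ and $\bar g\to h(a,\cdot)$ boundedly. So $Q$ and $\dot Q$ converge to the stated limits.
\end{proof}

Since $\dot J$ is bounded on strips, $\inf_aJ(a,t)$ is continuous in $t$, and it equals $1$ at $t=0$. Let $T_*\in(0,\infty]$ be its first zero, with $T_*=\infty$ if there is none.

\begin{proposition}\label{prop:euler}
The formulas
\begin{equation}\label{euler}
\rho(X(a,t),t)=\frac{\rho_0(a)}{J(a,t)},\qquad u(X(a,t),t)=\dot X(a,t)
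\end{equation}
define a classical solution on $[0,T_*)$, which blows up at $T_*$ if $T_*<\infty$. Every classical solution with the same data is a restriction of this one.
\end{proposition}

\begin{proof}
\emph{Existence.} The maps $X$ and $\dot X$ are $\mc^1$, by Proposition \ref{prop:jac} and \eqref{newton}. On a strip with $T<T_*$ we have $J\geq c>0$. So $X(\cdot,t)$ is a bijection of $\R$, and its inverse $A(x,t)$ is $\mc^1$ in $(x,t)$. Therefore $u\in\mc^1$, $\rho\in\mc$, and
\begin{equation}\label{ux}
\pa_xu(X(a,t),t)=\dot J(a,t)/J(a,t).
\end{equation}
It follows that $\rho$, $\pa_xu$ and $\int\rho|u|\,dx=\int\rho_0|\dot X|\,da$ are bounded on the strip. The substitution $y=X(b,t)$ turns \eqref{newton} into \eqref{main:b}. The function $M=\int_{-\infty}^{A}\rho_0$ is constant along particle paths and $\pa_xM=\rho$. Hence $\pa_tM+\rho u=0$, whose $x$-derivative is \eqref{main:a}.

\emph{Blow-up.} If $T_*<\infty$ and $\pa_xu\geq-C$ on $\R\times[0,T_*)$ with $C\geq0$, then \eqref{ux} gives $J\geq e^{-CT_*}$ there. This contradicts the definition of $T_*$.

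\emph{Uniqueness.} Take any classical solution and a strip on which it is defined. The flow $Y$ of its velocity consists of $\mc^1$ diffeomorphisms of $\R$, with $\pa_aY\geq c>0$. Testing \eqref{main:a} against $\varphi\circ Y^{-1}$, $\varphi\in\mc_c^1(\R)$, gives $\rho(Y,t)\,\pa_aY=\rho_0$. So \eqref{main:b} is \eqref{newton} for $Y$. Moreover $|\ddot Y|\leq\psi_M\big(\int\rho|u|\,dx+|\dot Y|\big)$, so $|\dot Y|\leq C\omega$. Consequently $Y$ solves \eqref{flow}, and $Y-\id$ is a continuous, hence $\mc^1$, solution of $\dot\xi=F(\xi)$ in $E$. Thus $Y=X$. The strip ends before $T_*$ because $J=\pa_aY\geq c$, and \eqref{euler} holds on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EA}]
Recall that $0\leq H\leq\psi_Mt$. If $d_0\geq0$ on $\R$, then \eqref{jac} gives $J\geq e^{-\psi_Mt}$, so $T_*=\infty$. If $d_0(a)<0$, the bracket in \eqref{jac} is at most $1-t|d_0(a)|$, so $T_*\leq1/|d_0(a)|$. By Proposition \ref{prop:euler}, this proves the dichotomy.

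For \eqref{class}, it suffices that
\begin{equation}\label{fields}
\rho=\frac{\rho_0}{J}\bigg|_{a=A(x,t)}\qquad\text{and}\qquad\pa_xu=\Big(\frac{d_0}{J}-h\Big)\bigg|_{a=A(x,t)}
\end{equation}
be uniformly continuous on strips. If $u_0$ is bounded, so is $\dot X$. Then $X$, $A$ and $h$ are Lipschitz on the strip, and $J$ is uniformly continuous by \eqref{jac}, which is enough.

Suppose instead that $\psi$ and $u_0'$ have limits at $\pm\infty$. So do $d_0$ and $\rho_0$; the latter tends to $0$, being integrable and uniformly continuous. Since $c\leq J\leq C$, we have $A\to\pm\infty$ as $x\to\pm\infty$ and, by dominated convergence, $h\to\psi(\pm\infty)$ as $a\to\pm\infty$, both uniformly in $t\leq T$. By \eqref{jac}, the functions \eqref{fields} then extend continuously to the compact set $[-\infty,\infty]\times[0,T]$.
\end{proof}

\section{The Euler-Alignment system with interaction potentials}\label{sec:pot}

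We add to \eqref{flow} the impulse $\eta$ of the potential force. With $X=\id+\xi$, consider
\begin{equation}\label{flowK}
\dot\xi=F(\xi)-\eta,\qquad\dot\eta=G(\xi),\qquad\xi(0)=\eta(0)=0,
\end{equation}
where, in Theorems \ref{thm:EPA} and \ref{thm:gen} respectively,
\[
G(\xi)(a)=k\Big(\int_{-\infty}^a\rho_0-\frac12\Big),\qquad
G(\xi)(a)=\int_\R K'\big(X(a)-X(b)\big)\rho_0(b)\,db.
\]
In both cases $G(\xi)=(K'\star\rho)\circ X$ whenever $X$ is increasing and carries $\rho_0$ to $\rho$. Take the weight $\omega=1+|u_0|+|K'|\star\rho_0$, for which still $\omega\rho_0\in L^1$. Setting $B=0$ in the first case, we have $|G(0)|\leq\omega$ and
\begin{equation}\label{Glip}
|G(\xi)(a)-G(\zeta)(a)|\leq B\Big(|\xi(a)-\zeta(a)|+\int_\R|\xi-\zeta|\rho_0\,db\Big).
\end{equation}
So \eqref{flowK} is globally Lipschitz on $E\times E$ and has a unique global solution.

Next, put $P=\bar d_0-\big(\eta(a',t)-\eta(a,t)\big)/(a'-a)$. As in Proposition \ref{prop:jac}, $\dot Q=P-\bar gQ$. Also $\dot P=-k\bar\rho_0$ in the first case and $\dot P=-\bar\kappa Q$ in the second. Here $\bar\rho_0$ is a mean like $\bar d_0$, and $\bar\kappa$ is formed like $\bar g$, with $K''$ in place of $\psi$. The coefficients of these linear systems are bounded, and they converge as $a'\to a$. Hence $J=\pa_aX$ exists, and
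\begin{equation}\label{linear}
\pa_a\dot X=\dot J=q-hJ,\qquad
\dot q=\begin{cases}-k\rho_0&\text{in Theorem \ref{thm:EPA}},\\ -\kappa J&\text{in Theorem \ref{thm:gen}},\end{cases}
\qquad(J,q)|_{t=0}=(1,d_0),
\end{equation}
with $\kappa=\int K''(X(a,t)-X(b,t))\rho_0(b)\,db$. Again $J$ and $\dot J$ are continuous, and bounded on strips. Linear systems of this kind appear in \cite{BLT}.

Define $T_*$ as before. Proposition \ref{prop:euler} holds with the same proof, once $-G(\xi)$ is added to the right side of \eqref{newton}. Only the bound $|\dot Y|\leq C\omega$ needs checking. For $\xi=Y-\id$ we have $\int|\xi|\rho_0\,db\leq\int_0^t\!\int\rho|u|\,dx\,ds\leq C$. So \eqref{Glip} gives $|\ddot\xi|\leq C(\omega+|\xi|+|\dot\xi|)$, and Gronwall's inequality applies. It remains to decide when $T_*$ is finite.

\subsection{The Newtonian potential}
Here \eqref{linear} integrates to
\[
J=e^{-H}N,\qquad N(a,t)=1+\int_0^t\big(d_0(a)-ks\rho_0(a)\big)e^{H(a,s)}\,ds.
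\]
Where $\rho_0>0$, this is the formula for $1/\rho$ in \cite[Section 3.1]{CCTT}, whose analysis we follow.

\begin{proof}[Proof of Theorem \ref{thm:EPA}]
If $k>0$, then $N(a,t)\to-\infty$ as $t\to\infty$ at any $a$ with $\rho_0(a)>0$. Hence $T_*<\infty$.

Let $k<0$ and fix $a$. If $d_0\geq0$, then $N\geq1$. If $d_0<0=\rho_0$, then $N\leq1-t|d_0|$. If $d_0<0<\rho_0$, the integrand is negative exactly for $s<d_0/(k\rho_0)$, so
\[
\Gamma_{\psi_M}(d_0)\leq\min_{t\geq0}N\leq\Gamma_0(d_0),\qquad
\Gamma_\lambda(\sigma):=1+\int_0^{\sigma/(k\rho_0)}(\sigma-ks\rho_0)e^{\lambda s}\,ds.
\]
Each $\Gamma_\lambda$ is strictly increasing on $(-\infty,0]$ and equals $1$ at $0$. The function $\Gamma_0(\sigma)=1+\sigma^2/(2k\rho_0)$ vanishes at $\sigma_-$. The function $\Gamma_{\psi_M}\leq\Gamma_0$ is the left side of \eqref{sigma}, and it vanishes at $\sigma_+\geq\sigma_-$.

Thus $T_*<\infty$ if $d_0<\sigma_-$ somewhere, and $N>0$ everywhere if $d_0>\sigma_+$ on $\R$. In the latter case $d_0>\sigma_-$, and $\sigma_-\to0$ at infinity. So on a given strip $N\geq\frac12$ for large $|a|$. By compactness $J$ has a positive lower bound on the strip, and $T_*=\infty$.
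\end{proof}

\subsection{Potentials with bounded second derivative}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Fix $a$ and consider the times before $J(a,\cdot)$ first vanishes. There \eqref{linear} gives $q-\psi_MJ\leq\dot J\leq q$.

If $K''\geq0$, then $q\leq d_0$, so $J\leq1+td_0$. This proves (1).

If $K''\leq0$ and $d_0\geq0$, then $q\geq0$, so $J\geq e^{-\psi_Mt}$. Hence $J$ never vanishes, and $T_*=\infty$ when $d_0\geq0$ on $\R$.

Finally, let $d_0<-\sqrt B$ and put $z=q+\sqrt BJ$. Then $\dot z\leq BJ+\sqrt Bq=\sqrt Bz$ and $z(0)<0$. Therefore $\dot J\leq q\leq z\leq z(0)<0$, and $J$ vanishes in finite time.
\end{proof}

\appendix
\section{Higher regularity}\label{sec:app}

Formula \eqref{jac} also propagates smoothness.

\begin{proposition}
In Theorem \ref{thm:EA}, let $\psi\in W^{m,\infty}(\R)$ and $\rho_0,u_0'\in\mc^m(\R)$ for an integer $m\geq1$. Then $\rho$ and $\pa_xu$ have $m$ continuous $x$-derivatives on $\R\times[0,T_*)$, and $\rho\in\mc^1(\R\times[0,T_*))$.
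\end{proposition}

\begin{proof}
For $t<T_*$ we have $g=\psi\star\rho$. The probability densities $\rho(x-\cdot,t)$ depend continuously on $(x,t)$ pointwise, hence in $L^1$ by Scheff\'e's lemma. So $\pa_x^jg=\psi^{(j)}\star\rho$ is continuous for $j\leq m$, and in particular $d_0\in\mc^m$.

Suppose that $X$ has $j$ continuous $a$-derivatives, with $1\leq j\leq m$; this holds for $j=1$. Then so does $h=g(X,t)$, and so does $J$ by \eqref{jac}. Hence $X$ has $j+1$. By induction $h$ and $J$ have $m$ continuous derivatives in $a$, and $A$ has $m+1$ in $x$. Since $\dot J$ is continuous, $J$ is also $\mc^1$ in $(a,t)$. Both claims now follow from \eqref{fields}.
\end{proof}

\end{document}
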